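\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\PP{{\mathcal P}}
\def\U{{\mathcal U}}
\def\X{{\mathcal X}}
\def\ZZ{{\mathcal Z}}
\def\que{{\mathbb Q}}
\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\ff{{\mathbb F}}
\def\eps{{\varepsilon}}
\def\ba{{\boldsymbol a}}
\def\bb{{\boldsymbol b}}
\def\bd{{\boldsymbol d}}
\def\be{{\boldsymbol e}}
\def\bg{{\boldsymbol g}}
\def\bu{{\boldsymbol u}}
\def\bx{{\boldsymbol x}}
\def\by{{\boldsymbol y}}
\def\bo{{\boldsymbol 0}}
\def\diag{\operatorname{diag}}
\def\pr{\operatorname{pr}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Frobenius numbers and ESM lattices]{Frobenius numbers and the distribution of lattices with equal successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

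\begin{abstract}
Let $N \geq 3$. Fukshansky and Robins bounded the Frobenius number of an $N$-tuple by means of the covering radius of its null-lattice, and singled out the tuples for which this lattice has equal successive minima. We prove that the number of these tuples of norm at most $T$ is asymptotic to $c_N T^{N-2+2/(N-1)}$, where $c_N>0$ and $c_3 = (\log 3)/(4\pi^2)$. Their normalized Frobenius numbers have a limit distribution, and for $N \leq 5$ they come arbitrarily close to the optimal lower bound for all tuples. These results follow from an equidistribution theorem for the primitive sublattices of $\zed^N$ with equal successive minima, valid in every rank from $2$ to $N-1$. The proof combines the circle method with a geometric sieve along circles.
\end{abstract}

\maketitle

\section{Introduction}

Let $N \geq 3$, and let $\ba = (a_1,\dots,a_N)$ be a tuple of relatively prime integers with $1 < a_1 < \dots < a_N$. Its {\it Frobenius number} $\F(\ba)$ is the greatest integer outside the additive monoid generated by $a_1,\dots,a_N$. Its {\it null-lattice} is
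$$\Lambda_{\ba} = \{ \bx \in \zed^N : \ba \cdot \bx = 0 \},$$
which has rank $N-1$ and determinant $\|\ba\|$.

Kannan \cite{kannan} expressed $\F(\ba)$ as a covering radius. For a lattice $L$ of full rank in $\real^{N-1}$ and the simplex $S = \{ \bx \in \real_{\geq 0}^{N-1} : \sum x_i \leq 1\}$, put
$$\rho(L) = \det(L)^{-\frac{1}{N-1}} \inf \{ t>0 : tS + L = \real^{N-1} \}.$$
This function is continuous and invariant under scaling. If $\pr$ denotes deletion of the last coordinate, Kannan's identity reads
\begin{equation}
\label{kannan}
\frac{\F(\ba) + a_1 + \dots + a_N}{(a_1 \cdots a_N)^{1/(N-1)}} = \rho \big( \diag(a_1,\dots,a_{N-1}) \pr \Lambda_{\ba} \big).
\end{equation}
Aliev and Gruber \cite{ag} showed that the infimum of the left hand side is $\rho_{N-1} = \inf_L \rho(L)$. It is classical that $\rho_2 = \sqrt 3$, and Xue \cite{xue} has recently proved that $\rho_3 = (250/21)^{1/3}$. Marklof \cite{marklof} proved that the left hand side of (\ref{kannan}) has a limit distribution for a large random tuple, namely that of $\rho(L)$ for a Haar-random $L$.

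A lattice is called {\it ESM}, or {\it well-rounded}, if its Euclidean successive minima are equal. We call $\ba$ an {\it ESM tuple} if $\Lambda_{\ba}$ is ESM. Fukshansky and Robins \cite{fr} bounded $\F(\ba)$ in terms of the Euclidean covering radius of $\Lambda_{\ba}$, and deduced that $\F(\ba) \ll_N \|\ba\|^{N/(N-1)}$ for ESM tuples. They constructed a one-parameter family of such tuples for $N=4$, and proposed a way of finding families for larger $N$. This raises three questions: how many ESM tuples are there, which lattices do they produce, and how do their Frobenius numbers behave?

A sublattice of $\zed^N$ is {\it primitive} if it contains all integer points of its real span. Schmidt \cite{schmidt1, schmidt2} proved that the number of primitive sublattices of a given rank less than $N$ and of determinant at most $T$ is asymptotic to a constant times $T^N$, and that their shapes are equidistributed. The ESM lattices form a set of measure zero, so the theorems of Schmidt and Marklof do not answer our questions. Well-rounded sublattices of planar lattices were counted in \cite{bsz, lf}.

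Our main result is an analogue of Schmidt's theorem on this null set. Let $\LL = \LL_{n,N}$ be the space of lattices of rank $n$ in $\real^N$. We call an ESM lattice of rank $n$ {\it generic} if it has exactly $2n$ minimal vectors.

\begin{thm} \label{main} Let $2 \leq n \leq N-1$. There is a finite, non-zero, $O(N)$-invariant measure $\nu$ on $\LL$ such that for every bounded continuous function $\phi$ on $\LL$
$$\lim_{T \to \infty} \frac{1}{T^{N-2+2/n}} \sum_{\Lambda} \phi \big( T^{-1/n} \Lambda \big) = \int_{\LL} \phi \, d\nu,$$
where $\Lambda$ runs over the primitive ESM sublattices of $\zed^N$ of rank $n$ and determinant at most $T$. The support of $\nu$ contains every generic ESM lattice of determinant at most $1$ that is generated by its minimal vectors.
\end{thm}

The measure $\nu$ is given explicitly in (\ref{nu}). Null-lattices are the case $n=N-1$.

\begin{cor} \label{count} For every $N \geq 3$ there is a constant $c_N>0$ such that the number of ESM tuples with $\|\ba\| \leq T$ is
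$$(c_N+o(1))\, T^{N-2+\frac{2}{N-1}}.$$
Moreover, $c_3 = (\log 3)/(4\pi^2)$.
\end{cor}

\begin{cor} \label{law} Choose $\ba$ uniformly at random among the ESM tuples with $\|\ba\| \leq T$. As $T \to \infty$, the distribution of
$$\frac{\F(\ba)}{(a_1 \cdots a_N)^{1/(N-1)}}$$
converges weakly to a probability measure $\mu_N$ on $[\rho_{N-1},\infty)$.
\end{cor}

In Theorem \ref{support} we show that the support of $\mu_N$ always contains $[N-1,\infty)$, and that it equals $[\rho_{N-1},\infty)$ when $N \leq 5$. Thus for $N \leq 5$ a positive proportion of ESM tuples come within any given factor $1+\eps$ of the lower bound of Aliev and Gruber.

The proof of Theorem \ref{main} goes as follows. An ESM lattice is described by $n$ independent minimal vectors, so we count $n$-tuples of integer vectors of a common length. The circle method does this, with Young's convolution inequality separating the vectors. The main difficulty is primitivity, which imposes a condition at every prime, including primes far beyond the range of the circle method. Ekedahl's geometric sieve \cite{ekedahl} treats such primes in affine space by eliminating a variable and moving along lines; Browning and Heath-Brown \cite{bhb} extended it to isotropic quadrics. We borrow the elimination step. Since a sphere contains no lines, we move along circles instead, by conjugating Gaussian prime factors.

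The results have limitations. They do not improve the known bounds for arbitrary tuples, our sieve gives no explicit error term, and we have not determined the exact support of $\mu_N$ for $N \geq 6$.

Section~2 contains the proof of Theorem \ref{main}, and section~3 those of the two corollaries. In section~4 we study which ESM lattices and which Frobenius numbers occur, and give explicit ESM tuples for every $N$.

\section{Proof of Theorem \ref{main}}

Fix $2 \leq n \leq N-1$ and put
$$\kappa = n(N-2)+2.$$
We write $X = (\bx_1 \dots \bx_n)$ for an $N \times n$ matrix, and $V$ for the variety
$$\bx_1 \cdot \bx_1 = \dots = \bx_n \cdot \bx_n.$$
Let $v$ be $\infty$ or a prime $p$. Accordingly, let $R_v$ be $\real$ with Lebesgue measure or $\zed_p$ with Haar probability measure. The map $\bx \mapsto \bx \cdot \bx$ on $R_v^N$ is a submersion away from the origin. Hence $d\bx = \int m_{v,k} \, dk$, where $m_{v,k}$ is the Gelfand--Leray measure on the sphere $\bx \cdot \bx = k$. Define a measure on $R_v^{N \times n}$, carried by $V(R_v)$, by
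$$\tau_v = \int_{R_v} m_{v,k}^{\otimes n} \, dk,$$
and let $\tau_f = \prod_p \tau_p$. By Jensen's inequality each $\tau_p$ has mass at least $1$.

The measure $m_{\infty,k}$ is rotation invariant, and its mass is a constant times $k^{N/2-1}$. A product of real spheres is a connected analytic manifold. Therefore, if a homogeneous polynomial does not vanish identically on $V(\real)$, its zero set is $\tau_\infty$-null.

\begin{lem} \label{circle} The measure $\tau_f$ is finite, and there is $\delta = \delta(N)>0$ with the following property. If $B \subset \real^{N \times n}$ is a product of bounded intervals, $C$ is a residue class of integer matrices modulo $q \geq 1$, and $P \geq 1$, then
$$\# \big( V(\zed) \cap PB \cap C \big) = \tau_\infty(B) \tau_f(C) P^{\kappa} + O(P^{\kappa-\delta}).$$
The implied constant depends only on $N$ and $B$.
\end{lem}

\proof
Write $B = B_1 \times \dots \times B_n$ and $C = C_1 \times \dots \times C_n$ column by column. With $e(\alpha) = e^{2\pi i \alpha}$, put
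$$f_j(\alpha) = \sum_{\bx \in PB_j \cap C_j} e(\alpha \|\bx\|^2).$$
The number to be estimated is the convolution $(f_1 * \dots * f_n)(0)$ on $\real/\zed$. Let $r = n/(n-1)$. We use Young's inequality
\begin{equation}
\label{young}
|(h_1 * \dots * h_n)(0)| \leq \|h_1\|_r \cdots \|h_n\|_r
\end{equation}
on $\real/\zed$, on $\real$, and on the discrete group $\que/\zed$. Since $n \leq N-1$, the number $s = Nr$ satisfies
$$s \geq \frac{N(N-1)}{N-2} \geq 6, \qquad \frac{n(s-2)}{r} = \kappa.$$

We may assume $P$ large. Let $Q = P^{1/(10n)}$. Call $\alpha$ {\it major} if $\alpha = t+\beta$, where $t \in \que/\zed$ has denominator $d \leq Q$ and $|\beta| \leq QP^{-2}$, and {\it minor} otherwise.

Each $f_j$ is a product of $N$ sums $g(\alpha) = \sum e(\alpha x^2)$, where $x$ runs over a class modulo $q$ in an interval on which $|x| \ll P$. The integral $\int_0^1 |g|^4$ counts solutions of $x_1^2+x_2^2=x_3^2+x_4^2$, so it is $O(P^{2+\eps})$. Detecting the congruence by additive characters bounds $|g(\alpha)|$ by the average of $q$ sums $|\sum e(\alpha x^2 + hx/q)|$ over the whole interval. Weyl's inequality \cite[Lemma 2.4]{vaughan} is uniform in the linear coefficient. Together with Dirichlet's approximation theorem it gives $g(\alpha) \ll P^{1+\eps} Q^{-1/2}$ for minor $\alpha$. By H\"older's inequality,
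$$\int_0^1 |f_j|^r \ll P^{s-2+\eps}, \qquad \int_{\rm minor} |f_j|^r \ll P^{s-2+\eps} Q^{-1}.$$
By (\ref{young}), restricting all $f_j$ to the major arcs therefore changes the convolution by $O(P^{\kappa+\eps} Q^{-1/r})$.

Let $S_j(t)$ be the mean value of the periodic function $1_{C_j}(\bx) e(t\|\bx\|^2)$ on $\zed^N$, and let $I_j(\gamma) = \int_{B_j} e(\gamma \|\bx\|^2) \, d\bx$. On a major arc, split each $g$ into $d$ classes modulo $dq$. Replacing the sum over one class by an integral costs $O(1+P^2|\beta|)$, so
$$f_j(t+\beta) = P^N S_j(t) I_j(P^2\beta) + O(P^{N-1}Q^2).$$
If $n$ major points $t_j+\beta_j$ add up to zero, then $\sum t_j = 0$ and $\sum \beta_j = 0$, because $nQP^{-2} < Q^{-n}$. The major arcs have measure $O(Q^3P^{-2})$. Their contribution is thus
$$P^{\kappa} (S_1' * \dots * S_n')(0) \, (I_1' * \dots * I_n')(0) + O(P^{\kappa-1}Q^{3n}),$$
where the primes denote restriction to $d \leq Q$ and to $|\gamma| \leq Q$.

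By squaring, the mean value of $e(tx^2+hx/q)$ has modulus at most $\sqrt{2/d}$. Hence $S_j(t) \ll d^{-N/2}$ uniformly in $q$. Also $I_j(\gamma) \ll (1+|\gamma|)^{-N/2}$. Since $s \geq 6$, the functions $S_j$ and $I_j$ have bounded $r$-norms, while $S_j-S_j'$ and $I_j-I_j'$ have $r$-norms $O(Q^{-1/r})$. By (\ref{young}) the complete convolutions converge absolutely, and they differ from the restricted ones by $O(Q^{-1/r})$.

It remains to identify them. The integrable function $I_j$ is the Fourier transform of $k \mapsto m_{\infty,k}(B_j)$, so
$$(I_1 * \dots * I_n)(0) = \int \prod_{j=1}^n m_{\infty,k}(B_j) \, dk = \tau_\infty(B).$$
By the Chinese remainder theorem $S_j$ factors along $\que/\zed = \bigoplus_p \que_p/\zed_p$. Its factor at $p$ is summable, and is the Fourier transform of $k \mapsto m_{p,k}(C_j)$ on $\zed_p$. Hence $(S_1 * \dots * S_n)(0) = \prod_p \tau_p(C) = \tau_f(C)$. The case $q=1$ shows that $\tau_f$ is finite.
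\endproof

Lemma \ref{circle} gives vague convergence of measures on $V(\real)$. Consequently, if $C$ is any set defined by finitely many congruences, and $h$ is a bounded, compactly supported function on $V(\real)$ that is continuous $\tau_\infty$-almost everywhere, then
\begin{equation}
\label{weak}
\lim_{P \to \infty} P^{-\kappa} \sum_{X \in V(\zed) \cap C} h(X/P) = \tau_f(C) \int h \, d\tau_\infty.
\end{equation}
To pass to infinitely many congruences we need two local estimates.

\begin{lem} \label{local} Let $p$ be an odd prime. With constants depending only on $N$:
\begin{enumerate}
\item The matrices of rank less than $n$ modulo $p$ have $\tau_p$-measure $O(p^{-2})$.
\item Let $p \equiv 1 \pmod 4$, and let $u,v$ be the entries in two prescribed positions of one column. The matrices for which $p$ divides $u^2+v^2$ exactly once have $\tau_p$-measure $\gg 1/p$.
\end{enumerate}
\end{lem}

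\proof
By Hensel's lemma, a non-zero class $\bb \in \ff_p^N$ has $m_{p,k}$-measure $p^{1-N}$ if $\bb \cdot \bb \equiv k \pmod p$, and $0$ otherwise. There are at most $2p^{N-1}$ such classes, so the vectors not divisible by $p$ have measure at most $2$. By scaling, the vectors exactly divisible by $p^j$ have measure at most $2p^{-j(N-2)}$. Thus $m_{p,k}$ has mass at most $3$, and the zero class has measure at most $3/p$.

Let $H \subset \ff_p^N$ be a subspace of dimension at most $N-2$. If $p \nmid k$, then $\bb \cdot \bb - k$ is a non-zero polynomial of degree at most $2$ on $H$. It has at most $2p^{N-3}$ zeros there, so $m_{p,k}(H) \leq 2p^{-2}$. If $p \mid k$, we have $m_{p,k}(H) \leq p^{N-2}p^{1-N} + 3/p = 4/p$, and these $k$ have measure $1/p$. In a matrix of rank less than $n$, some column lies in the span of the preceding ones, which has dimension at most $n-1 \leq N-2$. Fubini's theorem now gives (1).

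For (2), note that $u^2+v^2$ splits over $\zed_p$ into two linear forms that are independent modulo $p$. So it has valuation $1$ with probability $2p^{-1}(1-p^{-1})^2$. The sum of the squares of the other $N-2$ entries of the column is a unit with probability at least $1-2/p$. When both events occur, the common norm $k$ is a unit. For unit $k$, the standard evaluation by Gauss sums gives at least $p^{N-1}-p^{(N-1)/2}$ solutions of $\bb \cdot \bb \equiv k$, so $m_{p,k}$ has mass at least $1/2$. Integrating over the other columns gives (2).
\endproof

The next lemma is the heart of the proof.

\begin{lem} \label{sieve} Fix $c>0$, and let $\X$ be the set of $X \in V(\zed)$ with $\|\bx_1\| \leq cP$. For every $M \geq 2$,
$$\limsup_{P \to \infty} P^{-\kappa} \# \{ X \in \X : X \text{ has rank} < n \text{ modulo some prime } p>M \} \ll \frac1M,$$
where the implied constant depends only on $N$ and $c$.
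\end{lem}

\proof
We may assume $\delta \leq 1$. Put $\eta = \delta/(2nN+2)$. There are $p^{nN}$ residue classes of matrices modulo $p$. By Lemmas \ref{circle} and \ref{local}, the primes $M<p \leq P^\eta$ contribute
$$\ll \sum_{M<p \leq P^\eta} \big( p^{-2}P^\kappa + p^{nN} P^{\kappa-\delta} \big) \ll P^\kappa/M + P^{\kappa-\delta/2}.$$
Call a prime {\it large} if it exceeds $P^\eta$. We show that the large primes contribute $o(P^\kappa)$.
\smallskip

{\it Step 1: an exceptional set.} Let $\ZZ$ be the set of $X \in \X$ in which two entries of the same column are divisible by a common large prime. These two entries can be chosen in
$$\ll 1 + \sum_{P^\eta<p \leq cP} (P/p)^2 \ll P^{2-\eta}$$
ways, and the whole column in $O(P^{N-\eta})$ ways. Every other column then has a prescribed norm. By the divisor bound for sums of two squares, it can be chosen in $O(P^{N-2+\eps})$ ways. As $N+(n-1)(N-2) = \kappa$, we get $\# \ZZ = o(P^\kappa)$.
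\smallskip

{\it Step 2: elimination.} Suppose that $X \in \X \setminus \ZZ$ has rank less than $n$ modulo a large prime $p$. Let $j$ be least such that $\bx_1,\dots,\bx_j$ are dependent modulo $p$; then $j \geq 2$. Choose a set $J$ of $j-1$ rows on which the minor $D$ of $(\bx_1 \dots \bx_{j-1})$ is not divisible by $p$. Since $j-1 \leq N-2$, we can also choose two rows outside $J$. Let $u,v$ be the entries of $\bx_j$ in these two rows. There are boundedly many choices of $j$, $J$ and the two rows, and we fix one.

Adjoining either row to $J$ gives a maximal minor of $(\bx_1 \dots \bx_j)$. Up to sign these two minors are $Du-A$ and $Dv-A'$, where $D,A,A'$ are integer polynomials in the entries of $X$ that involve neither $u$ nor $v$. Call $X \in \X \setminus \ZZ$ {\it bad at} a large prime $p$ if
\begin{equation}
\label{bad}
p \nmid D, \qquad Du \equiv A, \quad Dv \equiv A' \pmod p.
\end{equation}
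It suffices to show that $o(P^\kappa)$ matrices are bad at some large prime. If $X$ is bad at $p$, then $p$ divides
$$R = D^2(u^2+v^2) - A^2 - A'^2.$$

The polynomial $R$ is homogeneous. It equals $1$ if $\bx_1,\dots,\bx_{j-1}$ are the standard basis vectors indexed by $J$ and $\bx_j$ is the standard basis vector with $u=1$. So its zero set is $\tau_\infty$-null, and by (\ref{weak}) only $o(P^\kappa)$ matrices in $\X$ have $R=0$. For all the others $0<|R| \ll P^{2n}$, and hence $R$ has $O(1)$ large prime factors.
\smallskip

{\it Step 3: moving along circles.} Fix a finite set $\PP$ of primes $\ell \equiv 1 \pmod 4$, and factor $\ell = \pi_\ell \overline{\pi}_\ell$ in $\zed[i]$. Let $E(X)$ be the set of $\ell \in \PP$ that divide $u^2+v^2$ exactly once. For each such $\ell$, exactly one of $\pi_\ell, \overline{\pi}_\ell$ divides $u+iv$. Let $\zeta$ be the product of these divisors, and write $u+iv = z\zeta$.

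Conjugate any subset of the prime factors of $\zeta$, keeping $z$ and all other entries of $X$ fixed. This preserves $u^2+v^2$. It therefore partitions $\X$ into classes, the class of $X$ having $2^{\# E(X)}$ members. The quantities $D,A,A',R$ are constant on each class.

We claim that, for $P$ large in terms of $\PP$, two members of a class cannot be bad at the same prime $p$. Otherwise (\ref{bad}) gives $z\zeta \equiv z\zeta' \pmod p$ with $\zeta \neq \zeta'$. The positive integer $|\zeta-\zeta'|^2$ is bounded in terms of $\PP$, hence less than $p$. So $\zeta-\zeta'$ is invertible modulo $p$, and $p$ divides $z$. Then $p$ divides both $u$ and $v$, which is excluded outside $\ZZ$.

It follows that a class with $R \neq 0$ has $O(1)$ bad members, with a constant independent of $\PP$. Let $t \geq 1$. Since $\# \X \ll P^\kappa$, there are $O(2^{-t}P^\kappa)$ classes with $\# E \geq t$. The condition $\# E<t$ is a congruence condition, so (\ref{weak}) gives
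$$\limsup_{P \to \infty} P^{-\kappa} \# \{\text{bad } X\} \ll 2^{-t} + \tau_f \{ \# E < t \}.$$
Normalize $\tau_f$ to a probability measure. The events $\ell \in E$ are then independent, and by Lemma \ref{local} they have probabilities $\gg 1/\ell$. The sum of $1/\ell$ over the primes $\ell \equiv 1 \pmod 4$ diverges. By the Borel--Cantelli lemma, the last term tends to $0$ as $\PP$ exhausts these primes. Letting $t \to \infty$ finishes the proof.
\endproof

We can now count lattices. A {\it frame} of an ESM lattice $\Lambda \in \LL$ is a matrix $X$ whose columns are $n$ linearly independent minimal vectors. Then $X \in V(\real)$, and $\Lambda = X\Gamma$ for a unique lattice $\Gamma \supseteq \zed^n$ in $\real^n$. If $\gamma_n$ is Hermite's constant, Hadamard's inequality gives
$$[\Gamma : \zed^n] \leq \|\bx_1\|^n / \det \Lambda \leq \gamma_n^{n/2},$$
so only finitely many $\Gamma$ occur. A generic ESM lattice has exactly $2^n n!$ frames.

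For each of these $\Gamma$, let $K_\Gamma$ be the set of $X \in V(\real)$ satisfying
\begin{equation}
\label{region}
\det(X^tX) \leq [\Gamma:\zed^n]^2, \qquad \|X\bg\| \geq \|\bx_1\| \ \text{ for } \bg \in \Gamma \setminus \{\bo, \pm\be_1,\dots,\pm\be_n\}.
\end{equation}
Let $\Omega_\Gamma$ be the subset on which all these inequalities are strict. A matrix of rank less than $n$ maps non-zero vectors of $\Gamma$ arbitrarily close to the origin. So the non-zero elements of $K_\Gamma$ are exactly the frames $X$ of ESM lattices $X\Gamma$ of determinant at most $1$. In particular $\|\bx_1\|^2 \leq \gamma_n$ on $K_\Gamma$, and $K_\Gamma$ is compact. The set $\Omega_\Gamma$ is open in $V(\real)$, since near a matrix of rank $n$ only finitely many $\bg$ are relevant.

The compact set $K_\Gamma \setminus \Omega_\Gamma$ is $\tau_\infty$-null. Indeed, equality in the first condition of (\ref{region}) holds for at most one point on each ray. For $\bg$ as in (\ref{region}), the form $\|X\bg\|^2-\|\bx_1\|^2$ does not vanish identically on $V(\real)$. This is clear if $\bg$ has one non-zero coordinate, and otherwise the form varies with the angle between two columns. Frames of non-generic lattices lie outside $\Omega_\Gamma$. By (\ref{weak}), there are therefore $o(P^\kappa)$ non-generic ESM sublattices of $\zed^N$ of rank $n$ and determinant at most $P^n$.

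Let $G$ be a basis matrix of $\Gamma$. Let $U_p(\Gamma)$ be the set of $X \in \zed_p^{N \times n}$ such that $XG$ has entries in $\zed_p$ and rank $n$ modulo $p$. This is a congruence condition. For $p \nmid [\Gamma:\zed^n]$ it says that $X$ has rank $n$ modulo $p$. For an integer matrix $X$, the lattice $X\Gamma$ is a primitive sublattice of $\zed^N$ of rank $n$ exactly when $X \in U_p(\Gamma)$ for all $p$. Put
$$\sigma(\Gamma) = \prod_p \tau_p(U_p(\Gamma)),$$
and define $\nu$ by
\begin{equation}
\label{nu}
\int_{\LL} \phi \, d\nu = \frac{1}{2^n n!} \sum_\Gamma \sigma(\Gamma) \int_{\Omega_\Gamma} \phi(X\Gamma) \, d\tau_\infty(X).
\end{equation}
This measure is finite and $O(N)$-invariant.

Take $P = T^{1/n}$, so that $P^\kappa = T^{N-2+2/n}$. Apply (\ref{weak}) to $h(X) = 1_{\Omega_\Gamma}(X) \phi(X\Gamma)$, with the conditions $X \in U_p(\Gamma)$ for $p \leq M$, where $M$ is large. By Lemma \ref{sieve}, imposing the remaining conditions changes the upper and lower limits by $O(1/M)$. Letting $M \to \infty$, summing over $\Gamma$, and dividing by $2^n n!$ gives the limit asserted in Theorem \ref{main}.

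Finally, $\sigma(\zed^n)>0$. Each factor is positive, because $U_p(\zed^n)$ contains the class of $(\be_1 \dots \be_n)$ modulo $p$, and $m_{p,k}(\be_j+p\zed_p^N)>0$ for all $k$ close to $1$. By Lemma \ref{local} the factors are at least $1-O(p^{-2})$. The open set $\Omega_{\zed^n}$ contains $\frac12(\be_1 \dots \be_n)$, and $\tau_\infty$ has full support on $V(\real)$. Hence $\nu \neq 0$, and its support contains the closure of $\{X\zed^n : X \in \Omega_{\zed^n}\}$. This completes the proof of Theorem \ref{main}. \qed

\section{Corollaries}

In this section $n=N-1$. The primitive sublattices of $\zed^N$ of rank $n$ are the null-lattices of primitive integer vectors, and the vector is determined up to sign. Let $\U \subset \LL$ be the open set of lattices $\Lambda$ having a unit normal $\bu = \bu(\Lambda)$ with $0<u_1<\dots<u_N$. Since $\nu$ is $O(N)$-invariant, the normal line is uniformly distributed under $\nu$. Hence the boundary of $\U$ is $\nu$-null, and
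\begin{equation}
\label{cN}
c_N := \nu(\U) = \frac{\nu(\LL)}{2^{N-1}N!} > 0.
\end{equation}

\proof[Proof of Corollary \ref{count}]
Theorem \ref{main} gives the stated asymptotic formula for the vectors with $0<a_1<\dots<a_N$. Those with $a_1=1$ are negligible: for every $\eps>0$ all but finitely many of them have $u_1 \leq \eps$, and the $\nu$-measure of this condition tends to $0$ with $\eps$.

Now let $N=3$. Since $\gamma_2<2$, only $\Gamma = \zed^2$ occurs. Write $X=(\bx\ \by)$, let $k$ be the common squared length, and let $t$ be the cosine of the angle between $\bx$ and $\by$. The measure $m_{\infty,k}$ has mass $2\pi\sqrt{k}$, and $t$ is uniformly distributed on $[-1,1]$. The set $\Omega_{\zed^2}$ is given by $|t|<1/2$ and $0<k\sqrt{1-t^2}<1$. Therefore
$$\tau_\infty(\Omega_{\zed^2}) = \frac12 \int_{-1/2}^{1/2} \int_0^{(1-t^2)^{-1/2}} 4\pi^2 k \, dk \, dt = \pi^2 \log 3.$$

The local factor $\tau_p(U_p(\zed^2))$ is the limit, as $j \to \infty$, of $p^j$ times the Haar measure of the pairs $\bx,\by$ that are independent modulo $p$ and satisfy $\bx \cdot \bx \equiv \by \cdot \by \pmod{p^j}$.

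Let $p$ be odd. The split form $\bx \cdot \bx - \by \cdot \by$ has $p^5+p^3-p^2$ zeros in $\ff_p^6$. There are $p+1$ isotropic and $p^2$ non-isotropic lines in $\ff_p^3$. So the number of zeros with $\bx,\by$ dependent is
$$1+(p+1)(p^2-1)+2p^2(p-1) = 3p^3-p^2-p.$$
This leaves $p(p^2-1)^2$ zeros, and by Hensel's lemma the local factor is $(1-p^{-2})^2$.

Let $p=2$, and put $\bd = \bx-\by$. The congruence becomes $2\by \cdot \bd + \bd \cdot \bd \equiv 0 \pmod{2^j}$. As $\bd$ is non-zero modulo $2$, it must have exactly two odd entries, a condition of measure $3/8$. For each such $\bd$ the admissible $\by$ have measure $2^{1-j}$. When $j \geq 2$ they make $\by \cdot \bd$ odd, so they are automatically independent of $\bd$ modulo $2$. The local factor is thus $3/4$.

Hence $\sigma(\zed^2) = \frac34 (8/\pi^2)^2 = 48/\pi^4$. By (\ref{nu}) we have $\nu(\LL) = 6(\log 3)/\pi^2$, and (\ref{cN}) gives $c_3 = (\log 3)/(4\pi^2)$.
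\endproof

\proof[Proof of Corollary \ref{law}]
For $\Lambda \in \U$ with unit normal $\bu$, put
\begin{equation}
\label{Psi}
\Psi(\Lambda) = \rho \big( \diag(u_1,\dots,u_n) \pr \Lambda \big).
\end{equation}
This function is continuous on $\U$, invariant under scaling, and at least $\rho_n$. By (\ref{kannan}),
$$\frac{\F(\ba)}{(a_1 \cdots a_N)^{1/n}} = \Psi \big( T^{-1/n}\Lambda_{\ba} \big) - \|\ba\|^{-1/n} \, \frac{u_1+\dots+u_N}{(u_1 \cdots u_N)^{1/n}}, \qquad \bu = \frac{\ba}{\|\ba\|}.$$
By Theorem \ref{main} and the previous proof, $T^{-1/n}\Lambda_{\ba}$ converges in distribution on $\U$ to $c_N^{-1}\nu|_{\U}$. In particular the subtracted term tends to $0$ in probability. The corollary follows, with $\mu_N$ the image of $c_N^{-1}\nu|_{\U}$ under $\Psi$.
\endproof

\section{ESM Lattices}

We now ask which lattices and which Frobenius numbers occur in the limit. The following fact belongs to the theory of minimal classes (compare \cite[Chapter 9]{martinet}), and we include a proof.

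\begin{lem} \label{generic} Every ESM lattice of rank $n \geq 2$ is a limit of generic ones. If $n \leq 4$, every generic ESM lattice is generated by its minimal vectors.
\end{lem}

\proof
Let $\Lambda \subset \real^n$ be ESM. Consider the pointed polyhedral cone generated by the matrices $\bx\bx^t$, where $\bx$ runs over the minimal vectors. Let $\Phi$ be minimal among its faces that contain a non-singular matrix. The vectors $\bx$ with $\bx\bx^t \in \Phi$ span $\real^n$, so $\dim \Phi \geq n$.

On the span of $\Phi$ the determinant is a non-zero polynomial of degree $n$, and it vanishes on every facet of $\Phi$. Hence $\Phi$ has at most $n$ facets, and it must be a simplicial cone of dimension $n$. Each $\bx\bx^t$ spans an extreme ray of the cone of positive semidefinite matrices. So exactly $n$ pairs $\pm\bx$ of minimal vectors have $\bx\bx^t \in \Phi$.

As $\Phi$ is a face, some quadratic form $H$ vanishes at these vectors and is positive at all other minimal vectors. For small $\eps>0$, the minimal vectors of $\Lambda$ for the form $\|\bx\|^2+\eps H(\bx)$ are exactly these $n$ pairs. This proves the first assertion.

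Now let $\Lambda$ be generic with frame $X$, and let $n \leq 4$. Successive rounding of Gram--Schmidt coordinates shows that every coset of $X\zed^n$ contains a vector of length at most $\frac12\sqrt{n}\,\|\bx_1\| \leq \|\bx_1\|$. A non-trivial coset in $\Lambda$ would thus supply a further minimal vector. Hence $\Lambda = X\zed^n$.
\endproof

\begin{thm} \label{support} If $n \leq 4$, the support of $\nu$ consists of all ESM lattices in $\LL$ of determinant at most $1$. The support of $\mu_N$ contains $[N-1,\infty)$ for every $N \geq 3$, and equals $[\rho_{N-1},\infty)$ for $N=3,4,5$.
\end{thm}

\proof
The ESM lattices form a closed set, so the first assertion follows from Theorem \ref{main} and Lemma \ref{generic}.

Let $n=N-1$. Let $L \subset \real^n$ be a lattice such that $L \times \{0\} \in \supp \nu$, and let $\alpha_1,\dots,\alpha_n>0$. We claim that
\begin{equation}
\label{claim}
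\rho \big( \diag(\alpha_1,\dots,\alpha_n) L \big) \in \supp \mu_N.
\end{equation}
Both $\rho$ and $\nu$ are invariant under permutations of coordinates, and $\supp \mu_N$ is closed. So we may assume $\alpha_1<\dots<\alpha_n$. For small $\eps>0$, let $\bu_\eps$ be the unit vector in the direction of $(\eps\alpha_1,\dots,\eps\alpha_n,1)$. Choose rotations $W_\eps$ with $W_\eps\be_N = \bu_\eps$ that tend to the identity as $\eps \to 0$. Then $\Lambda_\eps = W_\eps(L \times \{0\})$ lies in $\U \cap \supp \nu$, and so $\Psi(\Lambda_\eps) \in \supp \mu_N$. By (\ref{Psi}) and scale invariance,
$$\Psi(\Lambda_\eps) = \rho \big( \diag(\alpha_1,\dots,\alpha_n) \pr \Lambda_\eps \big).$$
Since $\pr \Lambda_\eps \to L$, the claim follows.

By Theorem \ref{main} we may always take $L = \zed^n$. The number in (\ref{claim}) is then $(\alpha_1+\dots+\alpha_n)/(\alpha_1 \cdots \alpha_n)^{1/n}$, which takes every value in $[n,\infty)$.

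For $n \leq 4$ we may take any ESM lattice $L$ of determinant $1$. Let $\mathcal A$ be the group of positive diagonal matrices of determinant $1$, acting on the lattices of determinant $1$ in $\real^n$. McMullen \cite{mcmullen} proved that if an $\mathcal A$-orbit has compact closure, then this closure contains an ESM lattice. By Dirichlet's unit theorem, the normalized Minkowski embedding of any full $\zed$-module in a totally real field of degree $n$ has a compact $\mathcal A$-orbit. These lattices are dense, because $GL_n(\que)$ is dense in $GL_n(\real)$.

Thus the $\mathcal A$-translates of ESM lattices are dense, and by (\ref{claim}) the support of $\mu_N$ contains every value of $\rho$. The function $\rho$ is continuous and unbounded on a connected space, so the closure of its range is $[\rho_n,\infty)$.
\endproof

We end with explicit examples. Fukshansky and Robins \cite{fr} suggested looking for null-lattices generated by signed permutations of a single vector. Geometric progressions give such ESM lattices for every $N$. Let $n=N-1$, let $2 \leq s<t$ be relatively prime, and put
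$$\ba = (s^n, s^{n-1}t, \dots, t^n), \qquad \bx_j = t\be_j - s\be_{j+1} \quad (1 \leq j \leq n).$$
The vectors $\bx_j$ lie in $\Lambda_{\ba}$. Their maximal minors are the coordinates of $\ba$ up to sign, so they form a basis. For integers $z_1,\dots,z_n$, not all zero, and $z_0=z_{n+1}=0$,
$$\Big\| \sum_{j=1}^n z_j\bx_j \Big\|^2 = (t-s)^2 \sum_{j=1}^n z_j^2 + st \sum_{j=0}^n (z_{j+1}-z_j)^2 \geq (t-s)^2+2st = s^2+t^2.$$
Hence every $\bx_j$ is minimal, and $\ba$ is an ESM tuple. This family has $O(T^{2/(N-1)})$ members of norm at most $T$. By Corollary \ref{count}, it makes up a proportion $O(T^{2-N})$ of all ESM tuples.

\end{document}
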